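\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\WF}{\mathcal{WF}}
\newcommand{\A}{\mathcal A}
\newcommand{\OO}{\mathcal O}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\crit}{\mathrm{crit}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Generation by cocores via a filtration]{Generation of the wrapped Fukaya category
by a filtration of the Yoneda module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
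We give a short proof of the theorem of Chantraine, Dimitroglou Rizell, Ghiggini and Golovko,
and of Ganatra, Pardon and Shende, that the wrapped Fukaya category of a Weinstein manifold or
sector is generated by its Lagrangian cocores. We filter the Yoneda module of a Lagrangian by
the values of its potential. Stokes's theorem shows that each graded piece either is the Yoneda
module of a cocore or is killed by wrapping. The only holomorphic curves in the proof are those
which define the category.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{wrapped Fukaya category} of a Liouville manifold records the Floer theory of its
exact Lagrangian submanifolds, whose ends are pushed further and further along the Reeb flow.
It was constructed by M.~Abouzaid and P.~Seidel \cite{AS}. Relative versions, in which the
wrapping must avoid a \emph{stop} or stay inside a \emph{sector}, were defined by Z.~Sylvan
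\cite{Syl1} and by S.~Ganatra, J.~Pardon and V.~Shende \cite{GPS1,GPS2}.

This article gives a new proof of the following two theorems. They are due to B.~Chantraine,
G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko \cite{CDGG} and, independently, to Ganatra,
Pardon and Shende \cite{GPS2}.

\begin{thm}\label{main}
Let $(W,\theta,\mathfrak f)$ be a Weinstein manifold of finite type and dimension $2n$. Every
object of $\WF(W,\theta)$ is isomorphic to a twisted complex built from the cocore planes of the
critical points of index $n$.
\end{thm}

\begin{thm}\label{main-sectors}
Let $S$ be a Weinstein sector with completion $W$ and belt $F$. Every object of $\WF(S)$ is
isomorphic to a twisted complex built from the cocore planes of $W$ and the spreadings of the
cocore planes of $F$.
\end{thm}

We obtain Theorem \ref{main-sectors} in the more general form given in \cite{GPS2}, which
allows any mostly Legendrian stop; see Theorem \ref{main-stops}.

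\begin{rem}
The statements presuppose that the cocores are objects, that is, properly embedded and disjoint
from the stop. This holds generically, and we assume nothing else about the Weinstein structure.
Coefficients are in a commutative ring $\F$. Gradings and spin structures, when they are used,
are omitted from the notation; on a plane they are unique up to shift.
\end{rem}

Generation by cocores was anticipated by the surgery programme of Bourgeois, Ekholm and
Eliashberg \cite{BEE}. The proof in \cite{CDGG} removes the intersections of a Lagrangian with
the skeleton by surgery. It needs wrapped Floer theory for immersions, augmentations of
Chekanov--Eliashberg algebras, and Floer theory for Lagrangian cobordisms. The proof in
\cite{GPS2} is brief once two other theorems of that paper are available: the K\"unneth
embedding, which moves the problem to $W\times\mathbb C$, and the wrapping exact triangle, which
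rests on a surgery at infinity. We use none of these tools.

Several of our ingredients are borrowed. From \cite{CDGG} we take the plan of assigning a cocore
to each intersection point with the skeleton, ordered by the potential, and the idea of making
the Liouville form canonical near the cocores. Lemma \ref{stokes} is a form of the integrated
maximum principle \cite[Lemma 7.2]{AS}. Decompositions like that of Proposition
\ref{decomposition} are also known. In \cite[Proposition 1.37]{GPS2} one is obtained from an
action filtration of the Yoneda module, under a thinness hypothesis. A.~Hanlon, J.~Hicks and
O.~Lazarev \cite[Proposition 3.5]{HHL} remove that hypothesis by constructing a Lagrangian
cobordism, and use the result to resolve Lagrangians by cocores. What we add is a direct
argument inside $W$. We keep the Floer generators which lie far from the skeleton, put them in
graded pieces of their own, and show that wrapping kills these pieces.

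\subsection{Comparison of setups}
We define the wrapped Fukaya category by localisation, as in \cite{GPS1,GPS2} and in the
treatment of sectors in \cite{CDGG}. This handles both theorems at once. Over a field, this
category is quasi-equivalent to the one defined by quadratic Hamiltonians
\cite[Proposition 2.6]{Syl2}. Since \cite{CDGG} first proves Theorem \ref{main} in the linear
setup of \cite{AS}, we give the argument in that setup too, in Section \ref{sec:linear}. Nothing
else depends on that section.

\subsection{Strategy of the proof of Theorem \ref{main}}
Let $L$ be a Lagrangian with potential $f$. After an isotopy of $L$ and an exact change of
$\theta$, the part of $L$ inside a small domain $W_0$ around the skeleton consists of parallel
copies of cocores, and $f$ is constant on each of them.

We test $L$ against Lagrangians $K$ which are conical outside $W_0$. A holomorphic disc with
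boundary on $L$ and on such Lagrangians either stays in $W_0$ or strictly increases $f$. So $f$
filters the module $\CF(-,L)$, and the generators inside $W_0$ form graded pieces which are
\emph{equal} to the modules of the copies of the cocores. The other graded pieces are generated
by points outside $W_0$. When $K$ is wrapped, the value of $f$ at such a point grows with speed
at least one. As $f$ is bounded, these pieces die in the limit. The Yoneda lemma finishes the
proof.

Section \ref{sec:setup} fixes notation. Section \ref{sec:filtration} contains the Floer theory.
Sections \ref{sec:generation} and \ref{sec:sectors} deduce Theorems \ref{main} and
\ref{main-sectors} by elementary geometry.

\section{Geometric setup}\label{sec:setup}

\subsection{Liouville manifolds and stops}
Let $(W,\theta)$ be a Liouville manifold of finite type, with symplectic form $\omega=d\theta$,
Liouville vector field $Z$ and Liouville flow $\phi_t$. The \emph{skeleton} $W^\sk$ is the
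compact set of points with bounded forward orbit. The other orbits form the contact manifold
$\partial_\infty W$. For $A\subset\partial_\infty W$ we write $C(A)\subset W$ for the union of
the orbits in $A$. A \emph{stop} is a closed, possibly empty, subset
$\fs\subset\partial_\infty W$. The \emph{relative skeleton} is the closed set
$\fc=W^\sk\cup C(\fs)$.

A contact form $\alpha$ on $\partial_\infty W$ identifies $(W\setminus W^\sk,\theta)$ with
$((0,\infty)\times\partial_\infty W,r\alpha)$. We put $r=0$ on $W^\sk$. We call
$W_0=\{r\le1\}$ a \emph{domain}, and identify its boundary $V$ with $\partial_\infty W$. The
domains $\phi_{-t}(W_0)$ shrink to $W^\sk$ as $t\to\infty$.

By a \emph{Lagrangian} we mean a properly embedded exact Lagrangian submanifold $L$ which agrees
outside a compact set with $C(\partial_\infty L)$, for a closed, possibly empty, Legendrian
$\partial_\infty L$ disjoint from $\fs$. Isotopies are through Lagrangians of this kind; an
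example is $t\mapsto\phi_t(L)$. A \emph{potential} is a function $f$ with $df=\theta|_L$. It is
bounded. We say that $L$ is \emph{conical} on a subset if $Z$ is tangent to $L$ there, or
equivalently if $df=0$ there.

\subsection{Weinstein manifolds}
In a Weinstein manifold of finite type, $Z$ is gradient-like for an exhausting Morse function
$\mathfrak f$ with finitely many critical points. These are hyperbolic zeros of $Z$, and their
stable manifolds are isotropic. The unstable manifold $D_z$ of a critical point $z$ of index $n$
is a conical Lagrangian plane, the \emph{cocore}. See \cite[Chapters 9 and 11]{CE}. Since $D_z$
is assumed to be properly embedded, all its nonconstant orbits go to infinity.

\subsection{The wrapped Fukaya category}\label{ss:category}
We recall the construction from \cite[Section 3]{GPS1} and \cite[Section 2]{GPS2}. An isotopy
$K_t$ is \emph{positive} if $\alpha(\partial_t\partial_\infty K_t)>0$. Choose a countable family
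of Lagrangians meeting every isotopy class. For each member $K$ choose a cofinal sequence of
positive isotopies $K=K^0\to K^1\to\cdots$. Lagrangians with distinct upper indices are required
to be transverse, without triple points.

The $K^m$ are the objects of a strictly unital $A_\infty$-category $\OO$. We have
$\OO(K^m,P^l)=\CF(K^m,P^l)$ for $m>l$, and the only other morphisms are multiples of the units.
The operations count rigid holomorphic discs, for a generic consistent choice of
domain-dependent compatible almost complex structures which are cylindrical at infinity. The
boundary labels of a disc are read counterclockwise, starting from the output.

The category $\WF=\WF(W,\theta,\fs)$ is the localisation of $\OO$ at the continuation cocycles
$\kappa_m\in\CF(K^{m+1},K^m)$. It has the same objects as $\OO$, and the functor $\OO\to\WF$ is
strict. We use the following foundational facts.
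\begin{itemize}
\item[(W1)] Up to quasi-equivalence $\WF$ is independent of the choices
\cite[Proposition 3.39]{GPS1}, and isotopic Lagrangians are isomorphic in it.
\item[(W2)] The $\kappa_m$ are invertible in $H\WF$, and for every object $P$ the map
\[
\varinjlim_m H\OO(K^m,P)\longrightarrow\varinjlim_m H\WF(K^m,P)
\]
is an isomorphism \cite[Lemma 3.37]{GPS1}.
\item[(W3)] A positive isotopy $(K_t)_{t\ge0}$ is cofinal if
$\int_0^\infty\min\alpha'(\partial_t\partial_\infty K_t)\,dt=\infty$ for some contact form
$\alpha'$ on $\partial_\infty W\setminus\fs$; see \cite[Section 3.4]{GPS1} and
\cite[Section 2]{GPS2}.
\end{itemize}
Adding to $\theta$ the differential of a compactly supported function changes none of these
data, so it does not change $\WF$. We call this a \emph{modification} of $\theta$.

\section{Filtering the Yoneda module}\label{sec:filtration}

In this section $W$ is any Liouville manifold and $\fs$ is any stop. We prove the following.

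\begin{prop}\label{decomposition}
Let $W_0$ be a domain. Let $L$ be a Lagrangian which is conical on a neighbourhood of $W_0$ and
disjoint from $C(\fs)$. Denote by $L_1,\dots,L_k$ the components of $L\cap W_0$, and put
$\widehat L_i=L_i\cup([1,\infty)\times\partial L_i)$. Then $L$ is isomorphic in $\Tw\WF$ to a
twisted complex built from $\widehat L_1,\dots,\widehat L_k$, each used once.
\end{prop}

Fix a potential $f$ of $L$. It has a constant value $c_i$ on $L_i$, and we number the components
so that $c_1\le\dots\le c_k$. Points of $L\setminus W_0$ are called \emph{outer}. A \emph{test
Lagrangian} is a Lagrangian which is conical on $\{r\ge1\}$. Note that two transverse
Lagrangians cannot meet at a point of $\{r\ge1\}$ where both are conical, since both would be
tangent to $Z\ne0$.

\subsection{Choosing the wrapping}
We include $L,\widehat L_1,\dots,\widehat L_k$ in the countable family of Section
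\ref{ss:category}. They are then objects of $\OO$ with upper index $0$.

\begin{lemma}\label{wrapping}
The cofinal sequences can be chosen so that, for every $K$ and every $m\ge1$:
\begin{enumerate}
\item $K^m$ is a test Lagrangian;
\item for some $m'>m$ there is no sequence of outer points $x_j\in K^j\cap L$, $m\le j\le m'$,
with $f(x_m)\le\dots\le f(x_{m'})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $R>2$ so that $L$ is conical on $\{r\ge R-1\}$. Let $L'=L\cap\{1\le r\le R\}$, and let
$\pi\colon L'\to V$ be the projection. The compact set $\pi(L')$ misses $\fs$. So there is a
smooth function $g\ge0$ on $V$ with zero set $\fs$ and with $g\ge1$ on $\pi(L')$. Its contact
flow $\psi_t$ fixes $\fs$, and on $V\setminus\fs$ it is the Reeb flow of $\alpha/g$.

Given $K$, let $\Lambda$ be a small generic Legendrian perturbation of
$\psi_1(\partial_\infty K)$. Then there is a positive isotopy from $\partial_\infty K$ to
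$\Lambda$, and $\Lambda$ is transverse to the map $L'\times\R\to V$,
$(x,t)\mapsto\psi_{-t}(\pi(x))$. Put $\Lambda_t=\psi_t(\Lambda)$, and let $T$ be the set of
$t>0$ for which $C(\Lambda_t)$ is transverse to $L'$. This set is open because $L'$ is compact,
and has full measure by Sard's theorem.

Let $I\subset T$ be a compact interval. For $t\in I$ the finite set $C(\Lambda_t)\cap L'$ avoids
$\partial L'$, where $L$ is conical. Hence its points form finitely many smooth branches $x(t)$,
say $B$ of them. The velocity of $\pi(x(t))$ is the contact vector field of $g$ plus a vector
tangent to $\Lambda_t$. Therefore
\begin{equation}\label{speed}
\frac{d}{dt}f(x(t))=\theta(\dot x(t))=r(x(t))\,g(\pi(x(t)))\ge1.
\end{equation}
Divide $I$ into $N=2B+1$ equal steps. Suppose that $x_0,\dots,x_N$ are intersection points at
the successive subdivision times, and that $f$ is nondecreasing along them. We claim that
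\begin{equation}\label{gain}
f(x_N)-f(x_0)\ge|I|/2.
\end{equation}
Start at $x_0$, jump to the last $x_j$ on the same branch, take one step to $x_{j+1}$, and
repeat until $x_N$ is reached. No branch is used twice, so there are at most $B$ single steps.
They take less than half of the time, and $f$ does not decrease during them. During a jump $f$
grows by at least the elapsed time, by \eqref{speed}. This proves \eqref{gain}.

Call a \emph{block} a finite set of disjoint compact intervals in $T$, subdivided as above, of
total length greater than $2(\sup f-\inf f)$. By \eqref{gain}, no sequence of intersection
points taken at all the subdivision times of a block has $f$ nondecreasing. Choose a sequence of
blocks, one after the other and tending to infinity, and let $t_1<t_2<\cdots$ be all their
subdivision times.

Extend the Legendrian isotopy to an isotopy of $K$, and let $K_t$ be the Lagrangian with
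$\partial_\infty K_t=\Lambda_t$. Put $K^m=\phi_{-s_m}(K_{t_m})$, with $s_m$ so large that (1)
holds. This sequence is cofinal by (W3) with $\alpha'=\alpha/g$. The outer points of $K^m\cap L$
are the points of $C(\Lambda_{t_m})\cap L'$. So (2) holds as soon as $[t_m,t_{m'}]$ contains a
block.

The property of a block amounts to finitely many strict inequalities between values of $f$ at
transverse intersection points, and each $K^m$ belongs to one block. Thus (2), like positivity
and the criterion in (W3), survives sufficiently small perturbations of the $K^m$, $m\ge1$,
among test Lagrangians. Perturbing them generically, one at a time, gives the transversality
required in Section \ref{ss:category}.
\end{proof}

\subsection{Holomorphic discs and the potential}\label{ss:discs}
We define $\OO$ using almost complex structures which satisfy
\begin{equation}\label{contact}
\theta\circ J=dr\quad\text{at the points of }V.
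\end{equation}
These form a contractible space, and the condition does not obstruct transversality. Indeed, the
usual argument perturbs $J$ near a point $(\zeta,u(\zeta))$ with $du(\zeta)\neq0$. For a
nonconstant disc $u$, such points with $u(\zeta)\notin V$ are dense: on an open set mapped to $V$
we would have $u^*dr=0$, hence $u^*\theta=0$ by \eqref{contact}, hence $u^*\omega=0$.

An object with upper index $0$ can only be the last boundary label of a disc. We may therefore
use the same data for the labels $(K_0,\dots,K_{d-1},\widehat L_i)$ as for
$(K_0,\dots,K_{d-1},L)$, and we do so.

\begin{lemma}\label{stokes}
Let $u$ be a nonconstant holomorphic disc with labels $(K_0,\dots,K_{d-1},L)$, where the $K_j$
are test Lagrangians. Let $x\in K_{d-1}\cap L$ be its last input and $y\in K_0\cap L$ its
output. Then either $f(y)>f(x)$, or $u$ is contained in $W_0$. If the last label is
$\widehat L_i$ instead of $L$, then $u$ is contained in $W_0$.
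\end{lemma}

\begin{proof}
Let $\rho(r)$ equal $0$ for $r\le1$ and $1$ for $r\ge1+\epsilon$, with
$0\le\rho'\le2/\epsilon$. The form $\rho\theta$ vanishes on test Lagrangians. For small
$\epsilon$ its restriction to $L$ is $df$, because $L$ is conical where $\rho\ne1$. The boundary
arc on $L$ runs from $x$ to $y$, so Stokes's theorem gives
\[
f(y)-f(x)=\int\rho\,u^*\omega+\int\rho'\,u^*(dr\wedge\theta).
\]
Along $V$, condition \eqref{contact} gives $(dr\wedge\theta)(v,Jv)=dr(v)^2+\theta(v)^2\ge0$. By
compactness there is a constant $C$ with $(dr\wedge\theta)(v,Jv)\ge-C(r-1)\,\omega(v,Jv)$ on
$\{1\le r\le2\}$. So the second integral is at least $-2C$ times the area of the part of $u$ in
$\{1<r<1+\epsilon\}$. This area tends to $0$ with $\epsilon$, and we obtain
\[
f(y)-f(x)\ge\int_{\{r\circ u>1\}}u^*\omega.
\]
If $f(y)\le f(x)$, then $u$ is locally constant on the open set $\{r\circ u>1\}$. As $u$ is
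nonconstant and its domain is connected, this set is empty. The same argument applies to
$\widehat L_i$, whose potential is constant.
\end{proof}

\subsection{Passing to the wrapped category}
Let $\A\subset\OO$ be the full subcategory of the $K^m$ with $m\ge1$. Modules are contravariant,
and $M_P$ denotes the $\A$-module $\OO(-,P)$. We only consider $\A$-modules whose values are
finitely generated free complexes with triangular differential. Floer complexes are of this
kind, by the action filtration. Tensoring with such a complex preserves quasi-isomorphisms.

An $\A$-module $M$ induces a $\WF$-module $\widetilde M$, given by the bar complex
\[
\widetilde M(P)=M\otimes_\A\WF(P,-)
=\bigoplus M(Y_s)\otimes\A(Y_{s-1},Y_s)\otimes\dots\otimes\A(Y_0,Y_1)\otimes\WF(P,Y_0).
\]
The next lemma is formal; compare \cite[Section 3.5]{GPS1}.

\begin{lemma}\label{algebra}
For every object $K^m$ we have $H\widetilde M(K^m)\cong\varinjlim_jHM(K^j)$, where the limit is
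over multiplication by the $\kappa_j$. Moreover, $\widetilde M_P$ is quasi-isomorphic to the
Yoneda module $\WF(-,P)$.
\end{lemma}

\begin{proof}
For $j\ge1$ consider the maps
\[
M(K^j)\longleftarrow M\otimes_\A\A(K^j,-)\longrightarrow M\otimes_\A\WF(K^j,-)
=\widetilde M(K^j).
\]
The left map is a quasi-isomorphism because $\A$ is unital, and it commutes with the $\kappa_j$
on cohomology. The right map commutes with the $\kappa_j$ strictly. In the direct limit it is a
quasi-isomorphism on each graded piece of the filtration by the length $s$, by (W2), and hence a
quasi-isomorphism. Finally, all $\kappa_j$, $j\ge0$, act invertibly on $H\widetilde M$. This
proves the first claim.

Composition in $\WF$ defines a morphism of modules $\widetilde M_P\to\WF(-,P)$. Under the
identification just made, it induces the isomorphism of (W2).
\end{proof}

\subsection{Proof of Proposition \ref{decomposition}}\label{ss:proof}
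For a generator $x$ of $M_L$ put
\[
\nu(x)=\begin{cases}
2i-1&\text{if }x\in L_i,\\
2\,\#\{i:c_i\le f(x)\}&\text{if $x$ is outer}.
\end{cases}
\]
Since $c_1\le\dots\le c_k$, the inequality $f(x)<f(y)$ implies $\nu(x)\le\nu(y)$. If a disc with
last input $x$ and output $y$ is contained in $W_0$, then its arc on $L$ stays in one $L_i$, so
$\nu(x)=\nu(y)$. By Lemma \ref{stokes}, the generators with $\nu\ge j$ therefore span a
submodule $M^j$. We get a filtration
\[
M_L=M^0\supset M^1\supset\dots\supset M^{2k+1}=0,\qquad Q^j=M^j/M^{j+1}.
\]

\emph{The odd pieces.} We claim that $Q^{2i-1}=M_{\widehat L_i}$. An object $K^m$ of $\A$ does
not meet $\widehat L_i$ outside $W_0$, so both modules have the generators $K^m\cap L_i$. By
Lemma \ref{stokes}, the discs counted by either module are contained in $W_0$. So both count the
discs in $W_0$ with last boundary arc on $L_i$, for the same almost complex structures.

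\emph{The even pieces.} All generators of $Q^{2i}$ are outer. By Lemma \ref{stokes},
multiplication by $\kappa_j$ sends each of them to a combination of generators with larger $f$.
By Lemma \ref{wrapping}(2), the composite $Q^{2i}(K^m)\to Q^{2i}(K^{m'})$ is zero for some
$m'>m$. So $\widetilde Q^{2i}$ is acyclic by Lemma \ref{algebra}.

The filtration splits over $\F$, so it induces a filtration of $\widetilde M_L$ with quotients
$\widetilde Q^j$. By Lemma \ref{algebra}, the module $\WF(-,L)$ is thus an iterated extension of
$\WF(-,\widehat L_1),\dots,\WF(-,\widehat L_k)$ in the derived category of $\WF$-modules. The
Yoneda functor from $H^0\Tw\WF$ to this category is exact and fully faithful
\cite[Chapter I]{Sei}. Hence each extension is the cone of a morphism of twisted complexes, and
the proposition follows.\qed

\section{Generating the wrapped Fukaya category}\label{sec:generation}

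\subsection{Standard points}

\begin{dfn}
A point $a\in\fc$ is \emph{standard} if there are Darboux coordinates $(q,p)$ centred at $a$ in
which $\theta=p\,dq$ and $\fc=\{p=0\}$. We then write $E_a$ for the set of $w\in W$ such that
$\phi_t(w)\to a$ as $t\to-\infty$.
\end{dfn}

In such a chart $Z=p\,\partial_p$, so $E_a$ is the union of the forward images of a small disc
$\{q=0,\ |p|\le\delta\}$. The nonconstant orbits in $E_a$ are disjoint from $\fc$, so they go to
infinity and miss the stop. Thus $E_a$ is a conical Lagrangian plane. The nearby points of
$\{p=0\}$ are also standard, and their planes are isotopic to $E_a$.

\begin{cor}\label{standard}
Suppose that a Lagrangian $L$ meets $\fc$ only at standard points $a_1,\dots,a_k$, and does so
transversely. Then $L$ is isomorphic to a twisted complex built from $E_{a_1},\dots,E_{a_k}$,
each used once.
\end{cor}

\begin{proof}
In a small box around $a_i$, the Lagrangian $L$ is a graph $q=dh(p)$ with $h=O(|p|^2)$. Let
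$\chi$ be a compactly supported function equal to $1$ near $0$, and replace $h$ by
$(1-s\chi(p/\delta))h$ for $s\in[0,1]$. This moves the graph by $O(\delta)$. So for small
$\delta$ it is an isotopy supported in the box, and it does not change $L\cap\fc$. Afterwards
$L$ agrees with $E_{a_i}$ near $a_i$.

Now $L$ is conical near $L\cap W^\sk=\{a_1,\dots,a_k\}$ and misses $C(\fs)$. Hence Proposition
\ref{decomposition} applies to a small enough domain $W_0$. The backward flow preserves
$L\cap W_0$, and each of its orbits there converges to some $a_i$. The points converging to
$a_i$ form a connected open subset of $L\cap W_0$. These subsets are therefore the components
$L_i$, and $\widehat L_i=E_{a_i}$.
\end{proof}

\subsection{Geometric preparations}
From now on $W$ is a Weinstein manifold whose cocores miss the stop. Primes denote objects
defined by the form $\theta'$ of the next lemma.

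\begin{lemma}\label{flatten}
There are a modification $\theta'$ of $\theta$ and an open set $U$ containing all cocores with
the following property. Every $a\in U\cap\fc'$ is standard for $\theta'$, and $E'_a$ is isotopic
to a cocore.
\end{lemma}

\begin{proof}
Let $z$ be a critical point of index $n$. Choose a Darboux ball centred at $z$, disjoint from
the other cocores, in which $\omega=dp\wedge dq$ and $D_z=\{q=0\}$. The point $z$ is a
hyperbolic source of $Z|_{D_z}$. So after a linear change of coordinates and shrinking the ball,
$Z$ strictly increases $|p|$ on $\{q=0,\ p\ne0\}$. Write $\theta=p\,dq+dh$. Both $\theta$ and
$p\,dq$ restrict to zero on $D_z$, so we can take $h=0$ on $D_z$. Let $0\le\chi\le1$ be
supported in the ball and equal to $1$ near $z$, and put $\theta'=\theta-d(\chi h)$. We do this
for each $z$, in disjoint balls.

Near $z$ we have $\theta'=p\,dq$. At points of $D_z$ we have $d(\chi h)=\chi\,dh$, and so
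\[
Z'=(1-\chi)Z+\chi\,p\,\partial_p .
\]
Thus $Z'$ is tangent to $D_z$, strictly increases $|p|$ on $\{q=0,\ p\neq0\}$, and equals $Z$
outside a smaller ball. Every nonconstant orbit of $Z'$ in $D_z$ therefore comes from $z$ and
goes to $\partial_\infty D_z$. In particular $D_z\setminus\{z\}$ misses $\fc'$.

Take a box $\{|q|\le\epsilon,\ |p|\le\delta\}$ on which $\chi=1$. Since $\fc'$ is closed, for
small $\epsilon$ it misses the face $\{|p|=\delta\}$. Since it is invariant, it then meets the
box exactly in $\{p=0\}$. So the interior points $a$ of the box with $p=0$ are standard, and
their planes $E'_a$ are isotopic to $E'_z=D_z$. Let $U$ be the union of the forward images of
the open boxes under the flow of $Z'$.
\end{proof}

\begin{lemma}\label{push}
Let $W_0$ be a domain for $\theta$, and let $U$ be an open set containing all cocores. Every
Lagrangian is isotopic to a Lagrangian $L$ with $L\cap W_0\subset U$.
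\end{lemma}

\begin{proof}
After a generic compactly supported Hamiltonian perturbation, $L$ misses the stable manifolds of
dimension less than $n$. We show that $\phi_t(L)\cap W_0\subset U$ for large $t$. If not, there
are orbit segments from $L$ to the compact set $W_0\setminus U$ whose durations tend to
infinity. They lie in $W_0$, so a subsequence converges to a broken orbit from a point $x\in L$
to a point $y\in W_0\setminus U$. The orbit of $x$ converges to a critical point $z$, which must
have index $n$. The cocore $D_z$ is closed and contains no other critical point, so the rest of
the broken orbit lies in $D_z$. Then $y\in D_z\subset U$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Here $\fs=\emptyset$. Take $\theta'$ and $U$ from Lemma \ref{flatten}, and a domain $W_0$ whose
interior contains the support of the modification. Then $\fc'\subset W_0$. By Lemma \ref{push}
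and (W1), it is enough to treat Lagrangians $L$ with $L\cap W_0\subset U$. This condition is
stable under small perturbations, and it implies that $L\cap\fc'$ is a compact subset of the
$n$-manifold $U\cap\fc'$. After a small perturbation the intersection is transverse, and hence
finite. Corollary \ref{standard}, applied to $\theta'$, writes $L$ as a twisted complex of
planes $E'_a$ with $a\in U$. Each of these is isotopic, and so isomorphic, to a cocore.\qed

\section{Generation for stops and Weinstein sectors}\label{sec:sectors}

A stop $\fs$ is \emph{mostly Legendrian} \cite[Definition 1.7]{GPS2} if it is the disjoint union
of a Legendrian submanifold $\fs^\crit$ and a closed set which is contained in the smooth image
of a second countable manifold of dimension less than $n-1$. Each component $P$ of $\fs^\crit$
has a \emph{linking disc} $G_P$. All we use about $G_P$ is that it is a Lagrangian which meets
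$\fc$ exactly once, transversely, at a point of $C(P)$.

\begin{thm}[{\cite[Theorem 1.13]{GPS2}}]\label{main-stops}
Let $W$ be a Weinstein manifold with a mostly Legendrian stop $\fs$. Assume that the cocores are
properly embedded and miss $\fs$. Then the cocores and the linking discs generate
$\WF(W,\theta,\fs)$.
\end{thm}

We need one more modification of the Liouville form.

\begin{lemma}\label{flatten-stop}
Let $(W,\theta)$ be a Liouville manifold with a mostly Legendrian stop, and let
$b_1,\dots,b_l\in C(\fs^\crit)$. There is a modification of $\theta$ which does not change $\fc$
and makes the $b_j$ standard. It can be supported in $C(A)$, for any neighbourhood $A$ of the
images of the $b_j$ in $\partial_\infty W$.
\end{lemma}

\begin{proof}
Choose small disjoint neighbourhoods of the distinct images of the $b_j$. Identify each of them
with a neighbourhood of the zero section in $(J^1\R^{n-1},d\tau+\eta\,d\xi)$, so that $\fs$
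becomes the zero section. On the cone $N$ over it we have $\theta=e^s(d\tau+\eta\,d\xi)$ with
$s\in\R$. The coordinates $q=(s,\xi)$ and $p=e^s(-\tau,\eta)$ identify $N$ with a neighbourhood
of $\R^n\times\{0\}$ in $\R^{2n}$, and
\[
\theta=p\,dq-dp_1,\qquad \fc\cap N=\{p=0\}.
\]
Let $\chi=\chi_1(q)\chi_2(p)$ be compactly supported in $N$, equal to $1$ near the points
$b_j\in N$, and such that $|\partial_q\chi|\le\frac12$. It is enough to take $\chi_1$ wide and
then $\chi_2$ narrow. Replace $\theta$ by $\theta+d(\chi p_1)$, which equals $p\,dq$ near the
$b_j$.

The orbits outside $N$ are unchanged. In $N$ the new Liouville flow satisfies
\[
\dot p=p+p_1\,\partial_q\chi .
\]
So $\{p=0\}$ is invariant, and each of its forward orbits is bounded or ends on $\fs$. Along the
other orbits $|p|$ grows at least like $e^{t/2}$. They therefore leave the support of $\chi$ for
good and continue as old orbits outside $\fc$. Hence $\fc$ is unchanged.
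\end{proof}

\begin{proof}[Proof of Theorem \ref{main-stops}]
Take $\theta'$, $U$ and $W_0$ as in the proof of Theorem \ref{main}, and arrange that
$L\cap W_0\subset U$. Each $G_P$ misses $W^\sk$, so the flow $\phi_t$ pushes it out of $W_0$.
Outside $W_0$ the sets $\fc$ and $\fc'$ agree, so $G_P$ then meets $\fc'$ exactly once. From now
on all cones are taken with respect to $\theta'$.

The set $L\cap\fc'$ is compact. After a small generic perturbation, $L$ misses the cone over
$\fs\setminus\fs^\crit$ for dimension reasons. It then meets $\fc'$ transversely in finitely
many points $a_i\in U$ and $b_j\in C(\fs^\crit)$.

Suppose that $b_j\in C(P)$. The cone $C(P)$ is a connected Lagrangian submanifold, and it is
open in $\fc'$. So there is a compactly supported Hamiltonian isotopy which preserves $\fc'$ and
carries the point $G_P\cap\fc'$ to $b_j$. Let $G_j$ be the image of $G_P$.

Apply Lemma \ref{flatten-stop} to $\theta'$ and the $b_j$, with support disjoint from the planes
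$E'_{a_i}$. For the resulting form, Corollary \ref{standard} writes $L$ as a twisted complex of
the planes $E'_{a_i}$, which are isotopic to cocores, and of the planes $E_{b_j}$. The same
corollary, applied to $G_j$, gives $E_{b_j}\cong G_j\cong G_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-sectors}]
We use the standard dictionary between sectors and stops. The sector $S$ corresponds to the pair
formed by $W$ and a Weinstein hypersurface in $\partial_\infty W$ with completion $F$, and there
is a quasi-equivalence $\WF(S)\simeq\WF(W,\theta_W,F^\sk)$ \cite[Section 1.1]{GPS2}. The stop
$F^\sk$ is mostly Legendrian, and its critical part consists of the stable manifolds of the
critical points of $F$ of index $n-1$ \cite[Section 1.3]{GPS2}. The spreading of a cocore of $F$
is its product with a cotangent fibre in a collar $F\times T^*[0,1]$ of $\partial S$. This is
the linking disc of the corresponding stable manifold \cite[Section 1.4]{GPS2}. So Theorem
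\ref{main-sectors} is the case $\fs=F^\sk$ of Theorem \ref{main-stops}.
\end{proof}

\section{The linear setup}\label{sec:linear}

Section \ref{sec:generation} uses only Proposition \ref{decomposition} and the invariance
properties (W1), which are standard for the category of \cite{AS} as well. So to obtain Theorem
\ref{main} for that category it suffices to prove Proposition \ref{decomposition} there, with
$\fs=\emptyset$. Lemmas \ref{wrapping} and \ref{algebra} are not needed for this.

In \cite{AS} the morphism complex from $K$ to $L$ is the telescope of the complexes
$\CF(K,L;wH)$, $w\ge1$, along the continuation maps. Apart from the identity term in the
differential of the telescope, the operations count solutions of
$(du-X_H\otimes\gamma)^{0,1}=0$. The one-form $\gamma$ vanishes along the boundary, equals
$w\,dt$ on an end of weight $w$, and satisfies $d\gamma\le0$.

We take $H>0$ with $H=\lambda r$ on $\{r\ge1\}$, for a small generic $\lambda>0$. As objects we
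take $L$ and countably many test Lagrangians, which include the $\widehat L_i$ and meet every
isotopy class. The full subcategory $\A$ of test Lagrangians is quasi-equivalent to the whole
category, so we may work with $\A$-modules. The chords in $\{r<1\}$ are put in general position
by perturbing $H$. The others are put in general position by perturbing $L$ away from $W_0$ and
the Legendrians of the test Lagrangians other than the $\widehat L_i$. Then all chords between
test Lagrangians lie in $\{r<1\}$. A chord $x$ from a test Lagrangian to $L$ either lies in
$\{r<1\}$, or lies in a level set of $r$ above $1$, in which case we call it outer. We write
$f(x)$ for $f(x(1))$. The almost complex structures satisfy \eqref{contact}, and are the same
for $L$ and for the $\widehat L_i$.

Let $u$ be a solution with labels as in Lemma \ref{stokes}. Put $Du=du-X_H\otimes\gamma$ and
$\beta=u^*\theta-(H\circ u)\gamma$. Then
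\[
d\beta=(Du)^*\omega-(H\circ u)\,d\gamma,
\]
and both terms are nonnegative. Where $r\circ u\ge1$ we have $\beta=\theta\circ Du$ and
$u^*dr=dr\circ Du$. Hence
\[
d(\rho\beta)=\rho\,d\beta+\rho'\,(Du)^*(dr\wedge\theta).
\]
The form $\rho\beta$ vanishes on the limiting chords and on the arcs mapped to test Lagrangians,
and equals $u^*df$ on the arc mapped to $L$. As $Du$ is complex linear, the proof of Lemma
\ref{stokes} gives
\[
f(y)-f(x)\ge\int_{\{r\circ u>1\}}d\beta .
\]
Suppose that $f(y)\le f(x)$ and that $u$ leaves $W_0$. Then $Du$ and $d\gamma$ vanish on
$\{r\circ u>1\}$. So $r\circ u$ is locally constant on this set, which is therefore the whole
domain. All limiting chords lie outside $W_0$, so $u$ has a single input. It is thus a
stationary strip, and is not counted. This proves the alternative of Lemma \ref{stokes}. The
same formulas show that $\beta$, and hence $Du$, vanishes on any open set mapped to $V$. So
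\eqref{contact} does not obstruct transversality here either.

As in Section \ref{ss:proof}, the Yoneda module of $L$ now has a filtration whose odd pieces are
the Yoneda modules of the $\widehat L_i$. The even pieces are telescopes of complexes generated
by outer chords. For a test Lagrangian $K$ with potential $f_K$, the action of a chord of weight
$w$ from $K$ to $L$ is
\[
\int x^*\theta-w\int H(x(t))\,dt+f_K(x(0))-f(x(1)).
\]
A continuation strip from weight $w$ to weight $w+1$ has $\int d\gamma=-1$, so it lowers the
action by $\int d\beta\ge\min H>0$. For an outer chord the two integrals cancel, so its action
is bounded independently of $w$. Every long enough composite of continuation maps therefore
vanishes on the even pieces, and these are acyclic. The Yoneda lemma gives Proposition
\ref{decomposition}.\qed

\end{document}
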